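\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ddbar}{\partial\bar{\partial}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A short proof of the Koll\'ar package]{A short proof of the Koll\'ar package for tame harmonic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

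\begin{abstract}
Shentu and Zhao extended Koll\'ar's torsion freeness, injectivity, vanishing and decomposition theorems to the $L^2$ adjoint sheaves of certain subbundles of tame harmonic bundles, for proper locally K\"ahler morphisms. We give a shorter proof of their theorem in its full generality. The harmonic theory is reduced to one lemma, obtained by perturbing the weight in the H\"ormander--Demailly estimate. The closedness of the coboundaries follows from the theorems of Krull and Baire, and coherence is proved without the asymptotic theory of harmonic bundles.
\end{abstract}

\maketitle

\section{Introduction}
Consider a surjective morphism $f:X\to Y$ of complex projective varieties with $X$ smooth. J. Koll\'ar \cite{Kol1,Kol2} established three properties of the direct images of the canonical sheaf $K_X$.
\begin{description}
\item[Torsion Freeness] The sheaves $R^qf_\ast K_X$ have no torsion, and they are zero above the relative dimension.
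\item[Vanishing] After a twist by an ample line bundle, they have no higher cohomology.
\item[Decomposition] The complex $Rf_\ast K_X$ is the direct sum of its shifted cohomology sheaves.
\end{description}
Together with his injectivity theorem, these are known as the Koll\'ar package. Koll\'ar conjectured a version with coefficients in a variation of Hodge structure, and M. Saito \cite{Saito} proved it by means of Hodge modules. J. Shentu and C. Zhao \cite{SZ} found an $L^2$ proof, which also covers K\"ahler morphisms and tame harmonic bundles. The aim of this paper is to simplify the proof of their theorem. Its three substantial steps are replaced as follows.
\begin{enumerate}
\item Following K. Takegoshi \cite{Tak}, the harmonic theory in \cite{SZ} uses complete metrics with controlled potentials, the Donnelly--Xavier identities, boundary integrals and the Hodge star operator. None of these is needed here. We keep the given K\"ahler metric and compare the metrics $h$ and $he^{-t\psi}$ on the bundle as $t\to0$ (Lemma \ref{lem_key}). This shows that certain cut-off functions commute with $\dbar$ when paired with a harmonic form. Cut-off functions from the base give the harmonic representation of the direct images. Cut-off functions of $|s|^2$ give the injectivity of multiplication by $s$.
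\item One has to know that an $L^2$ limit of exact forms is exact locally over the base. In \cite{SZ} this is proved by carrying estimates through the \v{C}ech--Dolbeault double complex. We deduce it from Krull's intersection theorem and the open mapping theorem (Proposition \ref{prop_closed}). No topology on the sections of a coherent sheaf is used.
\item Coherence is derived in \cite{SZ} from T. Mochizuki's prolongation theorem and norm estimates \cite{Moc}. We embed the bundle in the flat bundle rather than the Higgs bundle. Then it is enough to take logarithms of the monodromy (Proposition \ref{prop_harmonic}).
\end{enumerate}

Let $X$ be a complex space of dimension $n$, and let $(E,h)$ be a hermitian holomorphic vector bundle on a dense Zariski open subset $X^o\subset X_{\rm reg}$. As in \cite{SZ}, $S_X(E,h)$ denotes the sheaf on $X$ whose sections over $W$ are the holomorphic $E$-valued $n$-forms on $W\cap X^o$ that are square integrable near each point of $W$. A morphism $f:X\to Y$ is \emph{locally K\"ahler} if the preimage of each relatively compact open set carries a K\"ahler metric. Tame harmonic bundles are recalled in \S\ref{subsec_tame}.

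\begin{thm}[{\cite[Theorem 1.1]{SZ}}]\label{thm_main}
Let $f:X\to Y$ be a proper locally K\"ahler morphism of complex spaces, where $Y$ is irreducible and is the image of each irreducible component of $X$. Let $(H,\theta,h)$ be a tame harmonic bundle on a dense Zariski open subset $X^o\subset X_{\rm reg}$. Suppose that the holomorphic subbundle $E\subset H$ has zero second fundamental form and is annihilated by the adjoint $\overline\theta$ of $\theta$. For a Nakano semi-positive vector bundle $F$ on $X$, put $\sS=S_X(E,h)\otimes F$.
\begin{description}
\item[Torsion Freeness] Each $R^qf_\ast\sS$ is torsion free, and it is zero for $q>\dim X-\dim Y$.
\item[Injectivity] Let $L$ be a semi-positive line bundle on $X$ and $s$ a nonzero holomorphic section of $L^{l}$, $l\geq1$. For all $q\geq0$ and $k\geq1$, multiplication by $s$ gives an injection
$$R^qf_\ast(\sS\otimes L^{k})\to R^qf_\ast(\sS\otimes L^{k+l}).$$
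\item[Vanishing] If $Y$ is projective and $L$ is an ample line bundle on $Y$, then
$$H^q(Y,R^pf_\ast\sS\otimes L)=0\quad\text{for }q>0,\ p\geq0.$$
\item[Decomposition] If $X$ is K\"ahler, then $Rf_\ast\sS\simeq\bigoplus_qR^qf_\ast\sS[-q]$ in the derived category $D(Y)$ of $\sO_Y$-modules. In particular the Leray spectral sequence of $\sS$ degenerates at $E_2$.
\end{description}
\end{thm}
For reducible $X$, ``nonzero'' must be read as ``not identically zero on any irreducible component''. Otherwise two points mapping to one, with $s=(1,0)$, would be a counterexample. The decomposition is stated in \cite{SZ} for compact $X$; the proof below does not use compactness. Koll\'ar's conjecture is the case where $E$ is the top Hodge bundle of a polarized variation of Hodge structure and $F=\sO_X$.

The plan of the proof is not new. Representing direct images by harmonic forms, and the identity $e(d\bar g)^\ast u=0$ of Corollary \ref{cor_base}, are due to Takegoshi \cite{Tak}. Harmonic forms were first applied to injectivity by I. Enoki \cite{Enoki}. S. Matsumura \cite{Mat} and T. Fujisawa \cite{Fujisawa} observed that Takegoshi's theory yields the decomposition. Section 2 is a condensed form of arguments in \cite{Dem82,Nadel,SZ}. C. Qing and X. Zhou have used harmonic forms for a non-complete metric to obtain a Koll\'ar package for pseudo-effective line bundles on manifolds; see the accounts in \cite[\S2.3]{MQZ} and \cite[Theorem 1.7, \S2.3, \S3.1]{QSZ}. That approach takes limits of harmonic forms for complete metrics, and it uses D. Prill's separation theorem \cite{Prill} together with a topological \v{C}ech--Dolbeault isomorphism. Proposition \ref{prop_closed} is a substitute for these last two results. The idea of combining approximate solutions of $\dbar$ with the separatedness of cohomology comes from J. Cao, J.-P. Demailly and Matsumura \cite{CDM}. The contribution of this paper lies in the arguments (1)--(3).

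Section 2 contains the $L^2$ estimate, a coherence criterion and the Dolbeault resolution. The harmonic representation is proved in Section 3. Section 4 derives the Koll\'ar package for any Nakano semi-positive $(E,h)$ such that $S_X(E,h)$ is coherent. Section 5 checks these two conditions in the setting of Theorem \ref{thm_main}. No result of \cite{SZ} or \cite{Tak} is used.

{\bf Notation:} Complex spaces are reduced, Hausdorff, countable at infinity and of pure dimension. A function on such a space is smooth if it extends smoothly in local embeddings. A K\"ahler metric on $X$ means a K\"ahler form on $X_{\rm reg}$ that is comparable, near each point of $X$, to the Euclidean form of a local embedding. This includes the metrics given by smooth strictly plurisubharmonic local potentials. For $W\subset X$ we write $W^o=W\cap X^o$. Curvature inequalities are in the sense of Nakano, and factors ${\rm Id}_E$ are omitted. A \emph{log resolution} is a projective morphism $\pi:\widetilde X\to X$ from a manifold, biholomorphic over $X^o$, such that $D=\pi^{-1}(X\setminus X^o)$ is a simple normal crossing divisor. By Hironaka's theorem, one exists over every relatively compact open subset of $X$.

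\section{The $L^2$ adjoint sheaf and its Dolbeault resolution}
\subsection{The $L^2$ estimate}
Let $(E,h)$ be a hermitian holomorphic vector bundle on a K\"ahler manifold $(M,\omega)$ of dimension $n$. We write $e(\alpha)$ for exterior multiplication by $\alpha$ and $e(\alpha)^\ast$ for its pointwise adjoint, and we put $\Lambda=e(\omega)^\ast$. The operator $\dbar$ is taken in the sense of distributions. Three facts from linear algebra hold for $E$-valued $(n,q)$-forms \cite[Chapters VII, VIII]{DemBook}.
\begin{itemize}
\item If $\gamma$ is a Nakano semi-positive ${\rm End}(E)$-valued $(1,1)$-form, then $[\gamma,\Lambda]\geq0$.
\item $[\omega,\Lambda]=q$, and $[\ii\xi\wedge\bar\xi,\Lambda]=e(\bar\xi)e(\bar\xi)^\ast$ for a $(1,0)$-form $\xi$.
\item The density $|u|^2_\omega\,dV_\omega$ does not increase when $\omega$ increases. For $q=0$ it does not depend on $\omega$.
\end{itemize}
Put $A_h=[\ii\Theta_h,\Lambda]$. If $\omega$ is complete and $\ii\Theta_h\geq0$, then Nakano's inequality
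\begin{equation}\label{eq_Nakano}
\int_M\langle A_h\phi,\phi\rangle\,dV\leq\|\dbar\phi\|^2+\|\dbar^\ast\phi\|^2
\end{equation}
holds for all $(n,q)$-forms $\phi\in{\rm Dom}\,\dbar\cap{\rm Dom}\,\dbar^\ast$ \cite[VIII, \S\S3--4]{DemBook}. We use it only through the following form of H\"ormander's theorem, due to Demailly (cf. \cite{Dem82} and \cite[Proposition 3.12]{Dem16}). The standard proof is included.

\begin{thm}\label{thm_L2}
Assume that $M$ admits a complete K\"ahler metric, possibly different from $\omega$, and that $\ii\Theta_h\geq0$. Let $u$ be a $\dbar$-closed $E$-valued $L^2$ form of type $(n,q)$, $q\geq1$.
\begin{enumerate}
\item For every $\varepsilon>0$ one can write $u=\dbar v+w$ with
$$\|v\|^2+\varepsilon^{-1}\|w\|^2\leq I:=\int_M\langle(A_h+\varepsilon)^{-1}u,u\rangle\,dV.$$
\item If $\ii\Theta_h\geq\omega$, then $u=\dbar v$ for some $L^2$ form $v$.
\end{enumerate}
\end{thm}
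\begin{proof}
Suppose first that $\omega$ is complete. Let $\phi$ be a test form and $\phi_1$ its orthogonal projection to $\ker\dbar$. Then $\phi-\phi_1\in\ker\dbar^\ast$, so Cauchy--Schwarz and (\ref{eq_Nakano}) give
$$|(\phi,u)|^2=|(\phi_1,u)|^2\leq I\int_M\langle(A_h+\varepsilon)\phi_1,\phi_1\rangle\,dV\leq I\,(\|\dbar^\ast\phi\|^2+\varepsilon\|\phi\|^2).$$
The Hahn--Banach theorem, applied to $(\dbar^\ast\phi,\sqrt\varepsilon\phi)\mapsto(\phi,u)$, yields (1).

In general, apply this to $\omega+\delta\widehat\omega$, where $\widehat\omega$ is complete and $\delta>0$. The integrand of $I$ is dominated by $\varepsilon^{-1}|u|_\omega^2\,dV_\omega$ for all $\delta$, so the bounds converge to $I$ as $\delta\to0$. A weak limit in $L^2_{\rm loc}$ of the pairs $(v,w)$ proves (1). In case (2) we have $I\leq\|u\|^2$ for all $\varepsilon$, and we take a weak limit as $\varepsilon\to0$.
\end{proof}

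Call an open set $W\subset X$ \emph{basic} if $W=\{\sum|g_j|^2<1\}\Subset X'$, where $g_1,\dots,g_N$ are holomorphic functions on an open set $X'\subset X$. Call it a \emph{ball} if moreover the $g_j$ embed $X'$ in $\bC^N$. Every point has arbitrarily small ball neighborhoods, and the preimage of a ball under a proper morphism is basic.

\begin{lem}[cf. {\cite[Theorem 1.5]{Dem82}}]\label{lem_complete}
If $W$ is a basic open subset of a K\"ahler space $(X,\omega)$, then $W^o$ admits a complete K\"ahler metric.
\end{lem}
\begin{proof}
Take a log resolution $\pi$ over a neighborhood of $\overline W$. A $\pi$-ample line bundle has a metric whose curvature is positive on $\ker d\pi$. Adding a large multiple of $\pi^\ast\omega$ to this curvature gives a K\"ahler form $\widetilde\omega$ on $W^o$ that dominates a hermitian metric of $\widetilde X$. Let $\sigma$ be the canonical section of $\sO(D)$, with a smooth metric such that $\lambda=-\log|\sigma|^2\geq1$ over $\overline W$. Put $a=\log\lambda$ and $b=-\log(1-\sum|g_j|^2)$. Then
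$$-\ii\ddbar a=\ii\partial a\wedge\dbar a-\lambda^{-1}\ii\ddbar\lambda,\qquad \ii\ddbar b\geq\ii\partial b\wedge\dbar b,$$
and $\ddbar\lambda$ extends smoothly across $D$. So for $C\gg0$ the form $C\widetilde\omega+\ii\ddbar(b-a)$ is a K\"ahler metric in which $da$ and $db$ are bounded. It is complete because $a+b$ exhausts $W^o$.
\end{proof}

\subsection{Coherence of $S_X(E,h)$}
Square integrability of an $(n,0)$-form does not involve a metric on $X$. The definition therefore gives
\begin{equation}\label{eq_basic}
S_X(E,h)=\pi_\ast S_{\widetilde X}(E,h),\qquad S_X(E\otimes F,h\otimes h_F)=S_X(E,h)\otimes F
\end{equation}
for a log resolution $\pi$ and a hermitian bundle $(F,h_F)$ on all of $X$. Indeed, $\pi$ is proper, and $h_F$ is locally comparable to a constant metric. The next condition is a variant of the tameness of hermitian bundles in \cite{SZ}.

\begin{defn}\label{defn_moderate}
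$(E,h)$ is \emph{moderate} if, locally on $X$, there is a log resolution with the following property. Each point of $\widetilde X$ has a neighborhood $P$ and an injective holomorphic bundle map $\iota:E|_{P\setminus D}\to(P\setminus D)\times\bC^d$ of bounded norm.
\end{defn}

\begin{prop}\label{prop_coherent}
If $(E,h)$ is Nakano semi-positive and moderate, then $S=S_X(E,h)$ is coherent.
\end{prop}
\begin{proof}
We follow A. Nadel \cite{Nadel}. By Grauert's theorem, the direct images of a coherent sheaf under a proper morphism are coherent. So by (\ref{eq_basic}) we may work on a coordinate ball $\bB\Subset P$. Since $L^2$ holomorphic functions extend across proper analytic subsets, $\iota$ embeds $S$ in $\sO_\bB^d$. The subsheaf $\sJ\subset S$ generated by $S(\bB)$ is coherent, because an increasing family of coherent subsheaves of $\sO_\bB^d$ is locally stationary.

Let $x\in\bB$, $\alpha\in S_x$ and $k\geq1$. Choose a cut-off function $\chi$, equal to $1$ near $x$, with compact support in the domain of $\alpha$. By Lemma \ref{lem_complete}, Theorem \ref{thm_L2}(2) applies on $\bB\setminus(D\cup\{x\})$ with $\omega=\ii\ddbar|z|^2$ and the metric $he^{-|z|^2}|z-x|^{-2(n+k)}$. It gives $\beta$ with
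$$\dbar\beta=\dbar\chi\wedge\alpha,\qquad\int|\beta|_h^2\,|z-x|^{-2(n+k)}\,dV<\infty.$$
Then $\chi\alpha-\beta\in S(\bB)$. Near $x$ the form $\beta$ is a section of $S$, and the estimate forces $\beta_x\in\fm_x^k\sO_x^d$. Thus $S_x\subset\sJ_x+\fm_x^k\sO_x^d$ for all $k$. Krull's theorem states that $\bigcap_k\fm^kR=0$ for a finitely generated module $R$ over a noetherian local ring. With $R=\sO_x^d/\sJ_x$ it gives $S_x=\sJ_x$.
\end{proof}

\subsection{The Dolbeault resolution}
Let $(X,\omega)$ be a K\"ahler space and let $(E,h)$ be Nakano semi-positive on $X^o$. For an open set $W\subset X$, let $L^{n,q}_{(2)}(W)$ be the Hilbert space of $E$-valued $(n,q)$-forms on $W^o$ that are square integrable for $\omega$ and $h$. Put
$$Z^q(W)=L^{n,q}_{(2)}(W)\cap\ker\dbar,\qquad B^q(W)=L^{n,q}_{(2)}(W)\cap\dbar L^{n,q-1}_{(2)}(W),$$
where $\dbar$ is computed on $W^o$ and $B^0(W)=0$. The subspace $Z^q(W)$ is closed. Let $\sD^q=\sD^q(E,h)$ be the sheaf on $X$ of $E$-valued $(n,q)$-forms $u$ such that $u$ and $\dbar u$ are square integrable near each point, including the points outside $X^o$.

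\begin{prop}\label{prop_resolution}
$(\sD^\bullet,\dbar)$ is a resolution of $S=S_X(E,h)$ by fine $\sO_X$-modules. Hence for a proper morphism $f:X\to Y$ the complex $f_\ast\sD^\bullet$ represents $Rf_\ast S$, and
\begin{equation}\label{eq_stalk}
(R^qf_\ast S)_y=\varinjlim_{U\ni y}Z^q(f^{-1}U)/B^q(f^{-1}U).
\end{equation}
\end{prop}
\begin{proof}
Smooth functions on $X$ have locally bounded differentials, so they act on $\sD^q$, and $\sD^q$ is fine. The kernel of $\dbar$ on $\sD^0$ is $S$. On a ball $W$, the bounded function $\psi=C\sum|g_j|^2$ satisfies $\ii\ddbar\psi\geq\omega$ for $C\gg0$. Lemma \ref{lem_complete} and Theorem \ref{thm_L2}(2), applied to $he^{-\psi}$, give $Z^q(W)=B^q(W)$ for $q\geq1$. This proves exactness. Formula (\ref{eq_stalk}) follows because a section of $\sD^q$ over $f^{-1}U$ is square integrable over $f^{-1}V$ for every $V\Subset U$.
\end{proof}

\section{Harmonic representatives of the direct images}
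In this section $(X,\omega)$ is a K\"ahler space and $(E,h)$ is Nakano semi-positive on $X^o$. Pointwise identities between forms are meant almost everywhere.

\subsection{Harmonic forms on basic open sets}
Let $W\subset X$ be a basic open set. We call $u\in Z^q(W)$ \emph{harmonic} if it is orthogonal to $B^q(W)$, that is, if it has the least norm in its class.

\begin{lem}\label{lem_key}
Let $u\in Z^q(W)$ be harmonic. Let $\psi$ be a bounded smooth real function and $\xi$ a $(1,0)$-form on $W^o$ such that
$$\ii\Theta_h+\ii\ddbar\psi\geq\ii\xi\wedge\bar\xi.$$
Then $e(\bar\xi)^\ast u=0$.
\end{lem}
\begin{proof}
We may assume $q\geq1$. For $0\leq t\leq1$ let $A_t$ be the curvature operator of $he^{-t\psi}$. Then
$$A_1\geq e(\bar\xi)e(\bar\xi)^\ast,\qquad A_t=(1-t)A_0+tA_1\geq tA_1.$$
The metrics $he^{-t\psi}$ are Nakano semi-positive and have the same $L^2$ forms. For $t>0$, apply Theorem \ref{thm_L2}(1) on $W^o$ to $he^{-t\psi}$ with $\varepsilon=t^2$, and write $u=\dbar v+w$. Then $u-w\in B^q(W)$, so $\|u\|_h\leq\|w\|_h$. With $c=\sup|\psi|$ we obtain
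$$\|u\|_h^2\leq\|w\|_h^2\leq e^{2ct}\int_{W^o}\langle t^2(A_t+t^2)^{-1}u,u\rangle_h\,dV\leq e^{2ct}\int_{W^o}\langle t(A_1+t)^{-1}u,u\rangle_h\,dV.$$
As $t\to0$, the operators $t(A_1+t)^{-1}\leq1$ converge pointwise to the orthogonal projection $\Pi$ onto $\ker A_1$. Dominated convergence gives $\|u\|_h\leq\|\Pi u\|_h$. Hence $u=\Pi u$, and $|e(\bar\xi)^\ast u|^2\leq\langle A_1u,u\rangle=0$.
\end{proof}

Taking $\psi=|g|^2$ and $\xi=dg$ gives the following.
\begin{cor}\label{cor_base}
If $u\in Z^q(W)$ is harmonic and $g$ is a bounded holomorphic function on $W$, then $e(d\bar g)^\ast u=0$.
\end{cor}

Identities of this kind allow us to localize the orthogonality of $u$ to exact forms.
\begin{lem}\label{lem_cutoff}
Let $u\in Z^q(W)$ be harmonic, $W'\subset W$ open and $v\in\sD^{q-1}(W')$. If $\eta\in C_c^\infty(W')$ satisfies $e(\dbar\eta)^\ast u=0$, then $\int\eta\langle\dbar v,u\rangle\,dV=0$.
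\end{lem}
\begin{proof}
Extend $\eta v$ by zero and write $\eta\,\dbar v=\dbar(\eta v)-\dbar\eta\wedge v$. The first term lies in $B^q(W)$, and the second is pointwise orthogonal to $u$.
\end{proof}

\subsection{The representation theorem}
Let $f:X\to Y$ be any proper morphism, and assume that $S=S_X(E,h)$ is coherent. For an open set $U\subset Y$, let $\sH^q(U)$ consist of the $\dbar$-closed $u\in\sD^q(f^{-1}U)$ such that
\begin{equation}\label{eq_H}
\int(\chi\circ f)\,\langle\dbar v,u\rangle\,dV=0
\end{equation}
for all open $V\subset U$, all $\chi\in C_c^\infty(V)$ and all $v\in\sD^{q-1}(f^{-1}V)$. Partitions of unity on $Y$ show that this condition is local. It is preserved when $u$ is multiplied by $g\in\sO_Y(U)$, since $\bar g$ can be absorbed in $\chi$. So $\sH^q$ is an $\sO_Y$-submodule of $f_\ast\sD^q$.

\begin{thm}\label{thm_rep}
The natural map $\sH^q\to R^qf_\ast S$ is an isomorphism of $\sO_Y$-modules. Every element of $\sH^q_y$ is the germ of a harmonic form on $f^{-1}U$ for some ball $U\ni y$.
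\end{thm}
\begin{proof}
Suppose that a section $u$ of $\sH^q$ equals $\dbar v$ over $V$. Then (\ref{eq_H}) reads $\int(\chi\circ f)|u|^2\,dV=0$ for all $\chi\in C_c^\infty(V)$, so $u=0$ over $V$. The map is therefore injective.

By (\ref{eq_stalk}), an element of $(R^qf_\ast S)_y$ is represented by some $u_0\in Z^q(W)$, where $W=f^{-1}U$ and $U\ni y$ is a ball. Decompose $u_0=u+u_1$ with $u$ harmonic and $u_1\in\overline{B^q(W)}$. By Proposition \ref{prop_closed} below, $u$ represents the same element.

It remains to see that $u\in\sH^q(U)$. Let $g_1,\dots,g_N$ be the pull-backs to $W$ of the coordinates of $U$. For $\chi$ as in (\ref{eq_H}), the form $\dbar(\chi\circ f)$ is at each point a linear combination of the $d\bar g_j$. Hence $e(\dbar(\chi\circ f))^\ast u=0$ by Corollary \ref{cor_base}, and Lemma \ref{lem_cutoff} gives (\ref{eq_H}).
\end{proof}

\begin{prop}\label{prop_closed}
Let $U$ be an open neighborhood of $y\in Y$ and $W=f^{-1}U$. The kernel of the class map $\gamma:Z^q(W)\to R:=(R^qf_\ast S)_y$ is closed. In particular it contains $\overline{B^q(W)}$.
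\end{prop}
\begin{proof}
By Grauert's theorem, $R$ is finitely generated over the local ring $(\sO_{Y,y},\fm)$. By Krull's theorem, $\ker\gamma=\bigcap_k\gamma^{-1}(\fm^kR)$. So we fix $k$ and show that $K=\gamma^{-1}(\fm^kR)$ is closed. Since $R/\fm^kR$ has finite dimension, $K$ has a finite dimensional algebraic complement $C$ in $Z^q(W)$.

Choose generators $a_1,\dots,a_r$ of $\fm^k$ and a countable basis of neighborhoods $V_j\subset U$ of $y$ on which they are defined and bounded. Put $W_j=f^{-1}V_j$. Let $G_j$ be the space of tuples
$$(u,u_1,\dots,u_r,v)\in Z^q(W)\oplus Z^q(W_j)^{\oplus r}\oplus L^{n,q-1}_{(2)}(W_j)$$
such that $u=\sum(a_i\circ f)u_i+\dbar v$ on $W_j^o$. This equation passes to $L^2$ limits, so $G_j$ is a Hilbert space. By (\ref{eq_stalk}), $K$ is the union of the images of the first projections $p_j:G_j\to Z^q(W)$. Thus the images of the bounded operators
$$T_j:G_j\oplus C\to Z^q(W),\qquad T_j(x,c)=p_j(x)+c,$$
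cover $Z^q(W)$. By Baire's theorem, the image of some $T_j$ is not meagre. By the open mapping theorem \cite[Theorem 2.11]{Rudin}, a bounded operator between Banach spaces with non-meagre image is surjective and open. For this $j$ the set
$$Z^q(W)\setminus K=T_j\big(G_j\times(C\setminus\{0\})\big)$$
is therefore open.
\end{proof}

\section{The Koll\'ar package for Nakano semi-positive bundles}\label{sec_package}
Let $f:X\to Y$ be as in Theorem \ref{thm_main}, with $n=\dim X$ and $m=\dim Y$. Let $(E,h)$ be any Nakano semi-positive bundle on $X^o$ such that $S=S_X(E,h)$ is coherent. The first two theorems concern stalks. To prove them, we apply Section 3 over a relatively compact neighborhood of a point $y\in Y$.

\begin{thm}[Torsion Freeness]
$R^qf_\ast S$ is torsion free for all $q$, and it is zero for $q>n-m$.
\end{thm}
\begin{proof}
Each irreducible component of $X$ maps onto $Y$. So outside a nowhere dense analytic subset of $X^o$, the map $f$ is a submersion to $Y_{\rm reg}$. In particular, the preimage in $X^o$ of a nowhere dense analytic set has measure zero.

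Suppose that $gu=0$, where $u\in\sH^q_y$ and $g\in\sO_{Y,y}$ is not a zero divisor. The zero set of $g$ is nowhere dense near $y$, so $u=0$ almost everywhere. By Theorem \ref{thm_rep}, $R^qf_\ast S$ is torsion free.

Now let $u$ be harmonic on the preimage of a ball, and let $g_j$ be the pull-backs of its coordinates. At almost every point the $d\bar g_j$ span a subspace $Q\subset\Lambda^{0,1}$ of dimension $m$. By Corollary \ref{cor_base}, the value of $u$ there lies in $\Lambda^{n,0}\otimes\Lambda^q(Q^\perp)\otimes E$. This space is zero for $q>n-m$.
\end{proof}

\begin{thm}[Injectivity]\label{thm_inj}
Let $L$ be a semi-positive line bundle on $X$, and let $s\in H^0(X,L^l)$, $l\geq1$, vanish identically on no irreducible component. Then $s:R^qf_\ast(S\otimes L^k)\to R^qf_\ast(S\otimes L^{k+l})$ is injective for all $q\geq0$ and $k\geq1$.
\end{thm}
\begin{proof}
By (\ref{eq_basic}), Section 3 applies to $E\otimes L^k$ and $E\otimes L^{k+l}$. Represent an element of the kernel at $y$ by a harmonic $E\otimes L^k$-valued form $u$ on $W=f^{-1}U$, where $U\ni y$ is a ball. There are a neighborhood $V\subset U$ of $y$ and a section $v$ of $\sD^{q-1}(E\otimes L^{k+l})$ over $f^{-1}V$ with $su=\dbar v$. On $W'=f^{-1}V\setminus\{s=0\}$, the form $v/s$ is a section of $\sD^{q-1}(E\otimes L^k)$, and $u=\dbar(v/s)$.

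Multiply $s$ by a constant so that $\psi=|s|^2\leq1/l$ on $W$. Where $s\neq0$ we have $\ddbar\log\psi=-l\Theta_L$, and hence
$$k\ii\Theta_L+\ii\ddbar\psi=(k-l\psi)\ii\Theta_L+\psi^{-1}\ii\partial\psi\wedge\dbar\psi\geq\ii\partial\psi\wedge\dbar\psi.$$
By continuity, the inequality between the outer terms holds on all of $W^o$. Lemma \ref{lem_key}, applied to $E\otimes L^k$ with $\xi=\partial\psi$, gives $e(\dbar\psi)^\ast u=0$.

Take nonnegative functions $\chi\in C_c^\infty(V)$ and $\kappa\in C_c^\infty((0,\infty))$, and put $\eta=(\chi\circ f)\,\kappa(\psi)$. Then $\eta\in C_c^\infty(W')$. By the identity just proved and Corollary \ref{cor_base}, $e(\dbar\eta)^\ast u=0$. Lemma \ref{lem_cutoff}, applied to $v/s$, gives $\int\eta|u|^2\,dV=0$. As $\chi$ and $\kappa$ are arbitrary, $u=0$ on $W'$. The zero set of $s$ has measure zero, so $u=0$ over $V$.
\end{proof}

\begin{thm}[Decomposition]\label{thm_dec}
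If $X$ is K\"ahler, then $Rf_\ast S\simeq\bigoplus_qR^qf_\ast S[-q]$ in $D(Y)$, and the Leray spectral sequence of $S$ degenerates at $E_2$.
\end{thm}
\begin{proof}
A K\"ahler metric on $X$ defines $\sH^q$ on all of $Y$. Give $\bigoplus_q\sH^q[-q]$ the zero differential. Its inclusion in $f_\ast\sD^\bullet$ is a morphism of complexes of $\sO_Y$-modules, and it is a quasi-isomorphism by Theorem \ref{thm_rep}. The Leray spectral sequence is then the hypercohomology spectral sequence of a complex with zero differential, so it degenerates at $E_2$.
\end{proof}

\begin{thm}[Vanishing]
If $Y$ is projective and $L$ is an ample line bundle on $Y$, then $H^q(Y,R^pf_\ast S\otimes L)=0$ for all $q>0$ and $p\geq0$.
\end{thm}
\begin{proof}
As $Y$ is compact, $X$ is compact and K\"ahler. By Serre's theorems we can choose $l\geq1$ such that $L^l$ has a nonzero section $s$ and $H^q(Y,R^pf_\ast S\otimes L^{l+1})=0$. The bundle $f^\ast L$ is semi-positive, and $f^\ast s$ vanishes identically on no component of $X$. Theorem \ref{thm_inj}, applied to the map from $X$ to a point, shows that
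$$f^\ast s:H^{p+q}(X,S\otimes f^\ast L)\to H^{p+q}(X,S\otimes f^\ast L^{l+1})$$
is injective. Tensor the isomorphism of Theorem \ref{thm_dec} with $s:L\to L^{l+1}$ and use the projection formula. This exhibits
$$s:H^q(Y,R^pf_\ast S\otimes L)\to H^q(Y,R^pf_\ast S\otimes L^{l+1})=0$$
as a direct summand of that injective map.
\end{proof}

\section{Tame harmonic bundles and the Koll\'ar package}
\subsection{Tame harmonic bundles}\label{subsec_tame}
Let $(H,\theta)$ be a Higgs bundle on $X^o$ with a hermitian metric $h$ and Chern connection $\nabla_h$. It is a \emph{harmonic bundle} if $\nabla=\nabla_h+\theta+\overline\theta$ is flat. The $(1,1)$-part of $\nabla^2=0$ is
\begin{equation}\label{eq_Hitchin}
\Theta_h(H)+\theta\wedge\overline\theta+\overline\theta\wedge\theta=0.
\end{equation}
Tameness is defined in \cite[\S5.1]{SZ}, following C. Simpson \cite{Simpson}, by a growth condition. Locally on $X$, the norm of each nonzero multivalued flat section is bounded above and below by powers of $\sum|\varphi_i|^2$, where the $\varphi_i$ generate the ideal of $X\setminus X^o$.

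Only the upper bound will be used, in the following form. On a log resolution, take a small polydisc $P$ with $D\cap P=\{z_1\cdots z_r=0\}$. Let $\Sigma$ be the region $0\leq\arg z_i\leq2\pi$, $1\leq i\leq r$, in the universal cover of $P\setminus D$. Say that a function on this cover has \emph{polynomial growth} if it is $O(|z_1\cdots z_r|^{-c})$ on $\Sigma$ for some $c$. Then $|v|_h$ has polynomial growth for every multivalued flat section $v$.

\subsection{Proof of the main theorem}
\begin{prop}\label{prop_harmonic}
For $E\subset H$ as in Theorem \ref{thm_main}, the bundle $(E,h)$ is Nakano semi-positive and moderate.
\end{prop}
\begin{proof}
Write $\theta=\sum\theta_jdz_j$ in local coordinates. By (\ref{eq_Hitchin}), the coefficient of $dz_j\wedge d\bar z_k$ in $\Theta_h(H)$ is $\Theta_{j\bar k}=\theta_k^\ast\theta_j-\theta_j\theta_k^\ast$. The second fundamental form is zero, so the curvature of $E$ is the restriction of that of $H$. Since $\theta_k^\ast$ annihilates $E$, any vectors $\zeta_1,\dots,\zeta_n$ in a fiber of $E$ satisfy
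$$\sum_{j,k}\langle\Theta_{j\bar k}\zeta_j,\zeta_k\rangle=\Big|\sum_j\theta_j\zeta_j\Big|^2\geq0.$$
This is Nakano semi-positivity.

On sections of $E$, the operator $\nabla^{0,1}=\dbar+\overline\theta$ equals $\dbar$. Thus $E$ is also a holomorphic subbundle of $\mathcal V=(H,\nabla^{0,1})$, as noted in \cite[\S1]{SZ2}. It therefore suffices to find a bounded holomorphic trivialization of $\mathcal V$ over $P\setminus D$. Let $v_1,\dots,v_d$ be a basis of multivalued flat sections. Taking coefficients in this basis defines a multivalued holomorphic trivialization $\Phi:\mathcal V\to\bC^d$.

We claim that $|\Phi|$ has polynomial growth after shrinking $P$. Put $\sigma=v_1\wedge\dots\wedge v_d$. By Cramer's rule,
$$|\Phi_j(\zeta)|\leq|\sigma|^{-1}|\zeta|\prod_{i\neq j}|v_i|,$$
so it is enough to bound $|\sigma|^{-1}$. Since $\sigma$ is flat, $\partial\log|\sigma|=-\tr\theta$, which is holomorphic. Hence $\log|\sigma|$ is pluriharmonic, and $|\sigma|=|G|$ for a nowhere vanishing holomorphic function $G$ on the universal cover. Each deck transformation multiplies $|G|$, and hence $G$, by a constant. So $G\prod_{i\leq r}z_i^{a_i}$ is single valued for suitable $a_i\in\bC$. It is bounded after large integers are added to the $a_i$, because $|G|\leq\prod|v_i|$. It then extends holomorphically to $P$ with no zeros outside $D$, so it is a monomial times a unit. This proves the claim.

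We finish with Deligne's construction \cite{Deligne}. Continuation around $z_i=0$ replaces $\Phi$ by $T_i\Phi$, where the matrices $T_i\in{\rm GL}_d(\bC)$ commute. Choose commuting matrices $R_i$ with $\exp(2\pi\ii R_i)=T_i^{-1}$. For every integer $b$,
$$\iota=(z_1\cdots z_r)^b\exp\Big(\sum_{i\leq r}R_i\log z_i\Big)\Phi$$
is a single valued holomorphic trivialization of $\mathcal V$ over $P\setminus D$. The exponential factor has polynomial growth, so $\iota$ is bounded for $b\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Propositions \ref{prop_harmonic} and \ref{prop_coherent}, $S_X(E,h)$ is coherent. Let $h_F$ be a Nakano semi-positive metric on $F$. Then $(E\otimes F,h\otimes h_F)$ is Nakano semi-positive, and by (\ref{eq_basic}) the sheaf $S_X(E\otimes F,h\otimes h_F)=\sS$ is coherent. The four theorems of Section \ref{sec_package}, applied to this bundle, are the four assertions.
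\end{proof}

\end{document}
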